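\documentclass[twocolumn,floatfix,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Resonant phonon Scharnhorst effect: A vacuum-fluctuation velocity shift\\
that decays as the inverse confinement length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zero-point fluctuations change the compressibility of a two-dimensional Bose gas that is wrapped around a cylinder. The resulting shift of the sound velocity has been proposed as an analogue of the Scharnhorst effect. It is at most $5\times10^{-3}\,\tilde g$, in terms of the interaction constant $\tilde g$, and it decays with the circumference as $L^{-3}$. Here we calculate the frequency of an axial phonon directly, to first order in $\tilde g$ and for any wave number, circumference, and temperature. At long wave lengths we find that the relative velocity shift exceeds the compressibility result by $(3\sqrt2/4\pi)\,\tilde g\,\xi/L$, with $\xi$ the healing length. The extra term comes from the nearly resonant virtual splitting of a phonon into two collinear phonons. It is present above a crossover wave number that vanishes as $\sqrt{\tilde g}$. The total shift is positive for every $L$. It is 40 times larger than the compressibility shift at the maximum of the latter, and $5(L/\xi)^2$ times larger on a wide cylinder, where it also dominates the $L^{-2}$ curvature correction. We obtain the dispersion of the shift and the previously unknown thermal correction in the collisionless regime.
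\end{abstract}
\maketitle

\section{Introduction}

Light between two mirrors interacts with a modified vacuum, and its phase velocity is slightly increased \cite{Sch90,Bar90}. This Scharnhorst effect remains a subject of theoretical work \cite{Ben26}, but it is far too small to be measured. Beenakker \cite{Bee26} recently proposed to study it with the phonons of a two-dimensional (2D) Bose gas on a cylinder of circumference $L$. From the density dependence of the Casimir energy he obtained the shift $\delta c_{\rm comp}$ of the compressibility velocity,
\begin{equation}
\frac{\delta c_{\rm comp}}{c_0}=\frac{\sqrt2\,\tilde g}{4\ell^3}\,G(\ell),\;\;\ell=L/\xi.\label{old}
\end{equation}
Here $c_0$ is the bulk sound velocity, $\xi$ the healing length, and $\tilde g$ the dimensionless interaction constant. The function $G$ tends to $\zeta(3)/2\pi$ for large $\ell$. The shift \eqref{old} is negative for $\ell<1.19$ and has a maximum of $4.6\times10^{-3}\,\tilde g$ at $\ell=1.88$. In a shell of finite thickness it lies well below a mean-field curvature correction $\propto L^{-2}$.

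In a bulk condensate the compressibility fixes the slope of the phonon dispersion relation \cite{Bel58,Gav64}. On a cylinder, however, the limits of weak coupling and small wave number $k$ do not commute. We will show that long-wavelength phonons have the velocity shift
\begin{equation}
\frac{\delta c}{c_0}=\frac{3\sqrt2}{4\pi}\,\frac{\tilde g}{\ell}+\frac{\sqrt2\,\tilde g}{4\ell^3}\,G(\ell),\label{main}
\end{equation}
for $k$ large compared to $k_\ast\simeq\sqrt{2\tilde g/\xi L}$. The first term dominates at every $\ell$. Eq.\ \eqref{old} remains the correct velocity for $k\ll k_\ast$, an interval that shrinks to zero in the weak-coupling limit.

The closest precursor of the first term is the work of Pustilnik and Matveev \cite{Pus14,Pus15} on the strictly 1D Lieb-Liniger gas \cite{Lie63}. They solved the crossover at $k_\ast$ by the Bethe Ansatz, and the large-momentum expansion of their spectrum contains the 1D version of this term. The gas on a cylinder has infinitely many transverse channels and no known exact solution. We treat it by means of Beliaev's self-energy \cite{Bel58}, which has been studied extensively for unconfined gases (see, for example, Refs.\ \onlinecite{Gio00,Chu09,Der26}).

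Our central result, Eq.\ \eqref{master}, gives the confinement-induced shift for all $k$, $L$, and temperatures $T$. From it we derive Eq.\ \eqref{main}, its positivity, its dispersion on narrow and wide cylinders, and the collisionless thermal coefficient that was left open in Ref.\ \onlinecite{Bee26}. As in that paper, we work in perturbation theory to first order in $\tilde g$.

\section{Interacting phonons on a cylinder}

The gas has 2D density $n$, atomic mass $m$, and a contact interaction of strength $g=\hbar^2\tilde g/m$. It is infinitely long in the $x$-direction and has period $L$ in the $y$-direction. We set $\hbar$, $m$, Boltzmann's constant, and $c_0=\sqrt{gn/m}$ equal to unity. Then $n=1/\tilde g$ and $\xi=1/\sqrt2$, and the Luttinger parameter is
\begin{equation}
K=\pi nL=\frac{\pi\ell}{\sqrt2\,\tilde g}.
\end{equation}

We write the field as $\psi=\sqrt{n(1+\rho)}\,e^{i\theta}$. This density-phase representation does not require long-range order \cite{Pop83,Mor03}. At fixed particle number the Hamiltonian is
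\begin{equation}
H=n\int d\bm r\left[\frac{1+\rho}{2}(\nabla\theta)^2+\frac{(\nabla\rho)^2}{8(1+\rho)}+\frac{\rho^2}{2}\right].\label{H}
\end{equation}
Its quadratic part describes Bogoliubov phonons, with energy and static structure factor
\begin{equation}
\varepsilon_q=\tfrac12qr_q,\;\;S_q=q/r_q,\;\;r_q=\sqrt{4+q^2}.
\end{equation}

On the cylinder the transverse momentum is quantized, $q_y=2\pi j/L$ with $j\in\mathbb Z$. Only the channel $j=0$ is gapless. We denote by $\int_{\bm q}$ the sum over modes per unit area, and by ${\cal D}$ its difference between cylinder and plane,
\begin{equation}
{\cal D}[F]=\int\frac{dq_x}{2\pi}\biggl(\frac1L\sum_j-\int\frac{dq_y}{2\pi}\biggr)F(\bm q).
\end{equation}
A single channel contributes $(2K)^{-1}\int dq_x$ to $n^{-1}\int_{\bm q}$.

Ultraviolet divergences are treated by dimensional regularization \cite{And04} of the unconfined directions. Integrals of polynomials then vanish, and with them the terms from the Jacobian and the operator ordering in Eq.\ \eqref{H}. One logarithmic divergence remains, which renormalizes $g$. It is independent of $k$ and $L$, so it drops out of the velocity differences that we calculate.

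\section{Scattering by the vacuum fluctuations}

Consider a phonon with momentum $\bm k=(k,0)$ along the axis. To order $\tilde g$ its frequency is $\omega_k=\varepsilon_k+\operatorname{Re}\Sigma_k$, where the self-energy $\Sigma_k$ is of second order in the cubic terms of Eq.\ \eqref{H} and of first order in the quartic term. As shown in App.\ \ref{appA1},
\begin{subequations}
\label{Sigma}
\begin{align}
\Sigma_k={}&n^{-1}\int_{\bm q}I(\bm q),\\
I={}&\tfrac14S_kS_q(k^2+q^2)\,\nu(\varepsilon_q)\nonumber\\
&+\frac{S_k}{64}\sum_{\sigma,\sigma'=\pm}ss'A^2\,\frac{\nu(E)+\nu(E')}{\varepsilon_k-E-E'+i0},\\
A={}&\frac{\bm q\cdot\bm p}{ss'}+\frac{\bm k\cdot\bm q}{S_ks}+\frac{\bm k\cdot\bm p}{S_ks'}-\frac{k^2+q^2+p^2}{2}.\label{Adef}
\end{align}
\end{subequations}
We have defined $\bm p=\bm k-\bm q$, $\nu(E)=\coth(E/2T)$, and
\begin{equation}
(E,s)=\sigma(\varepsilon_q,S_q),\;\;(E',s')=\sigma'(\varepsilon_p,S_p).
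\end{equation}

To separate the velocity from the free-particle dispersion we define $c(k)$ by
\begin{equation}
\omega_k^2=c(k)^2k^2+\tfrac14k^4,\label{cdef}
\end{equation}
so that $c(k)=1+\operatorname{Re}\Sigma_k/2S_k$. For $k\xi\ll1$ a change in $c(k)$ is a change in the phase velocity. The Scharnhorst shift $\delta c(k)$ is the value of $c(k)$ on the cylinder minus that on the plane, at equal density and temperature.

The sum over $\sigma,\sigma'$ can be done in closed form (App.\ \ref{appA2}), with the result
\begin{subequations}
\label{master}
\begin{align}
&\frac{\delta c(k)}{c_0}=\frac{\tilde g}{4}\,{\cal D}\bigl[\nu(\varepsilon_q)\,S_q\,W\bigr],\\
&W=-1+\frac{16(1-u^2)(\Lambda+3+2u^2+Ru)}{[2(\Lambda+2)u-R]^2-k^2q^2(1+2u^2)^2},\label{W}\\
&u=q_x/q,\;\;\Lambda=k^2+q^2,\;\;R=r_kr_q.
\end{align}
\end{subequations}
Poles are integrated as principal values. The product $gS_kS_qW$ is the forward scattering amplitude of two phonons, and $\tfrac12\nu$ is the thermal occupation number plus one half. That a finite-size energy shift is governed by forward scattering is familiar from L\"uscher's work in field theory \cite{Lus86}.

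In the gapless channel $u=\pm1$, so that $W=-1$ for all $k$ and $q$. At $T=0$ this channel adds to $c(k)$ the $k$-independent amount
\begin{equation}
\frac{1}{4K}\int_0^\infty dq\,(1-S_q)=\frac{1}{2K}.\label{gapless}
\end{equation}
As a check, for a 1D gas Eq.\ \eqref{gapless} gives $\omega_k\to\tfrac12k^2+1+1/K$ at large $k$. This is the Hartree-Fock excitation energy $\tfrac12k^2+2gn-\mu$ of a fast atom, with the Lieb-Liniger chemical potential $\mu=1-1/K$ \cite{Lie63}.

\section{Resonantly enhanced sound velocity}
\label{secIV}

We now take the limit $k\to0$ at $T=0$, for which the form \eqref{Sigma} is convenient. Only terms with $\sigma=\sigma'$ contribute. At fixed $\bm q\neq0$ the amplitude $A$ tends to $-2(2+q^2)$. With the identities $(2+q^2)^2=4+4\varepsilon_q^2$ and $2S_q\varepsilon_q=q^2$ we find
\begin{equation}
\lim_{k\to0}\frac{I}{k}=\frac{q^2S_q}{8}-\frac{S_q^2(2+q^2)^2}{16\varepsilon_q}=-\frac{S_q^2}{4\varepsilon_q}.\label{pointwise}
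\end{equation}
Differentiation of $\varepsilon_q^2=gnq^2+\tfrac14q^4$ at fixed $g$ gives $n^2\partial_n^2\varepsilon_q=-S_q^2/\varepsilon_q$. The contribution of Eq.\ \eqref{pointwise} to the velocity shift is therefore
\begin{equation}
-\frac{1}{4n}{\cal D}[S_q^2/\varepsilon_q]=\frac n2\,\frac{d^2}{dn^2}{\cal D}[\tfrac12\varepsilon_q]=\delta c_{\rm comp}.\label{comp}
\end{equation}
Since ${\cal D}[\tfrac12\varepsilon_q]$ is the Casimir energy density, this is precisely the shift \eqref{old}.

It remains to examine the region $q\lesssim k$, where the limit \eqref{pointwise} is not uniform. The gapped channels do not reach that region. In the gapless channel, for $0<q_x<k$ and $\sigma=\sigma'=+$, the phonon splits into two collinear phonons. Up to relative corrections of order $k^2$,
\begin{equation}
S_kss'A^2=18\,kqp,\;\;\varepsilon_k-\varepsilon_q-\varepsilon_p=\tfrac38kqp.\label{collinear}
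\end{equation}
The small matrix element is compensated by the small energy denominator, and $I\to3/2$. This interval of length $k$ thus adds $3k/4K$ to $\Sigma_k$.

Nothing else contributes at order $k$. For all other terms in the gapless channel the energy denominator is at least $\min(q,p)$ in absolute value, so that $I/k$ stays bounded near $q=0$. On the plane $I$ is of order unity only in a sliver $0<q_x<k$, $|q_y|\lesssim k^2$, and it decays as $k^4/q_y^2$ away from it [see Eq.\ \eqref{paraxial}]. The sliver adds a term of order $k^3$. We conclude that
\begin{equation}
\lim_{k\to0}\frac{\delta c(k)}{c_0}=\frac{3}{4K}+\frac{\delta c_{\rm comp}}{c_0},\label{mainK}
\end{equation}
which is Eq.\ \eqref{main}. Its asymptotics are
\begin{equation}
\frac{\delta c}{c_0}=\frac{\sqrt2\,\tilde g}{4\pi}\,\frac{\xi}{L}\times\begin{cases}3&\text{if}\;\;L\gg\xi,\\2&\text{if}\;\;L\ll\xi.\end{cases}
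\end{equation}
In App.\ \ref{appB1} we prove that $|\delta c_{\rm comp}|<0.3\,c_0/K$, hence
\begin{equation}
0.45<K\,\delta c/c_0<1.05\;\;\text{for all}\;\;L/\xi.\label{bound}
\end{equation}
Long-wavelength phonons are thus faster on the cylinder than on the plane, whatever the circumference. The ratio $\delta c/\delta c_{\rm comp}$ equals 40 at $\ell=1.88$, and it grows as $6\ell^2/\zeta(3)$ for large $\ell$.

The mechanism is level repulsion. The phonon lies at the top of a continuum of collinear two-phonon states, which push it upward. The continuum acquires a small spectral weight, such that the repulsion leaves the center of gravity of the line unchanged. This is why the compressibility sum rule does not detect the term $3/4K$.

Perturbation theory requires the shift $\sim k/K$ to be small compared to the width $\sim k^3$ of the continuum, or
\begin{equation}
k\gg k_\ast=3/\sqrt K.
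\end{equation}
We have adopted the numerical factor of Ref.\ \onlinecite{Pus15}. Below $k_\ast$ the elementary excitations are fermionic and move with the compressibility velocity \cite{Pus14,Pus15}. Above $k_\ast$ the excitation energy of the Lieb-Liniger gas is \cite{Pus14,Pus15}
\begin{equation}
\omega_k=c_{\rm comp}k+\tfrac18k_\ast^3\bigl[(k/k_\ast)^3+\tfrac23k/k_\ast+\cdots\bigr].
\end{equation}
The second term in brackets gives $3k/4K$, which confirms Eq.\ \eqref{mainK} in the 1D limit.

\section{Dispersion of the velocity shift}

On a narrow cylinder the enhancement is not restricted to $k\xi\ll1$. By Eq.\ \eqref{gapless} only the gapped channels make $c(k)$ depend on $k$. We expand their contribution in App.\ \ref{appB2}, for small $\ell$ at fixed $k\xi$, and find
\begin{equation}
\frac{c(k)-c_{\rm comp}}{c_0}=\frac{3}{4K}\left[1-\frac{\zeta(3)(k\xi)^2\ell^3}{48\sqrt2\,\pi^2}+{\cal O}(\ell^5)\right].\label{narrow}
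\end{equation}
Both velocities on the left refer to the same cylinder. The second term in brackets is only $0.012\,(k\xi)^2$ at $\ell=1.88$.

On a wide cylinder the dispersion sets in earlier, when the decay into the channels $j=\pm1$ comes close to resonance. That decay is allowed above the threshold
\begin{equation}
k_{\rm c}=\left(\frac{16\pi}{\sqrt6\,\xi L}\right)^{1/2}\approx\frac{3.2}{\sqrt{\tilde g}}\,k_\ast.
\end{equation}
The ratio $k_{\rm c}/k_\ast$ is independent of $L$, so at weak coupling the window $k_\ast\ll k\ll k_{\rm c}$ of Eq.\ \eqref{main} exists on arbitrarily wide cylinders.

In the limit $\ell\to\infty$ at fixed $k/k_{\rm c}$ and $T/k_{\rm c}$ we obtain (App.\ \ref{appB3})
\begin{subequations}
\label{wide}
\begin{align}
&\frac{\delta c(k)}{c_0}=\frac{3}{4K}\operatorname{Re}\Phi,\;\;z=4\pi q(k-q)/k_{\rm c}^2,\\
&\Phi=\int_{-\infty}^\infty\frac{dq}{2k}\,[\nu(q)+\nu(k-q)]\,z\cot(z+i0).
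\end{align}
\end{subequations}
At $T=0$ the integral runs over $0<q<k$. For $k<k_{\rm c}$ we may then integrate the Taylor series of $z\cot z$ term by term,
\begin{equation}
\Phi=1-2\sum_{l=1}^\infty\zeta(2l)\,\frac{[(2l)!]^2}{(4l+1)!}\left(\frac{2k}{k_{\rm c}}\right)^{4l}.\label{series}
\end{equation}
This function decreases monotonically from a flat plateau. It equals $0.89$ at $k=k_{\rm c}/2$ and passes through zero at $k\approx0.81\,k_{\rm c}$. It has an inverse-square-root divergence at the threshold, in the immediate vicinity of which first-order perturbation theory fails.

The imaginary part provides a further check. The damping rate is $-(3k/4K)\operatorname{Im}\Phi$, and on the plane $\cot(z+i0)$ is replaced by $-i$. This gives the rate $\sqrt3\,k^3/32\pi n$ at $T=0$ and $\sqrt3\,\pi kT^2/8n$ for $k\ll T$, which are the known 2D Beliaev and Landau rates \cite{Chu09}. The same process that damps a phonon on the plane speeds it up on the cylinder.

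\section{Finite temperature}

At $T>0$ Eq.\ \eqref{master} gives the collisionless velocity. Because $W=-1$ in the gapless channel, the thermal phonons in that channel change $c(k)$ by
\begin{equation}
-\frac{1}{2K}\int_0^\infty\frac{S_q\,dq}{e^{\varepsilon_q/T}-1}=-\frac{\pi^2T^2}{24K}\,[1+{\cal O}(T^2)],\label{thermal}
\end{equation}
for every $k$. Since $S_q\,dq\leq\tfrac12\varepsilon_q\,d\varepsilon_q$, the leading term also bounds the magnitude at any temperature. The resonant enhancement of the vacuum shift thus has no thermal counterpart in this channel. Stimulated splitting is canceled by the absorption of thermal phonons, and what is left is at most a fraction $(\pi^2/18)(T/mc_0^2)^2$ of $3/4K$.

For $\tau=TL/\hbar c_0\ll1$ the occupation of the gapped channels is exponentially small. We subtract the thermal shift on the plane (App.\ \ref{appC1}) and find, for $k\xi\ll1$ and $T\ll mc_0^2$, the leading thermal corrections
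\begin{equation}
\frac{\delta c(T)-\delta c(0)}{c_0}=\frac{\sqrt2\,\tilde g}{8\pi\ell^3}\left[-\tfrac23\pi^2\tau^2+68\,\zeta(3)\tau^3\right].\label{collisionless}
\end{equation}
The collisionless coefficient of $\pi^2\tau^2$ is therefore $-2/3$, compared with the isothermal value $-1$ and the adiabatic value $+5$ of Ref.\ \onlinecite{Bee26}.

On a wide cylinder the vacuum shift persists even for $\tau\gg1$. Substitution of $z\cot z=1-z^2/3+\cdots$ into Eq.\ \eqref{wide} gives
\begin{equation}
\operatorname{Re}\Phi=1-\frac{8\pi^2}{45}\,\frac{k^4-(2\pi T)^4}{k_{\rm c}^4}+\cdots.
\end{equation}
The characteristic temperature is $\hbar c_0k_{\rm c}/2\pi\propto L^{-1/2}$, instead of $\hbar c_0/L$.

Thermal fluctuations also broaden the line. The gapless channel gives the half-width (App.\ \ref{appC2})
\begin{equation}
\Gamma_k=\frac{\pi T}{2K}\,\frac{k^2+6}{\sqrt{k^2+4}}.\label{width}
\end{equation}
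At long wave lengths this is less than the frequency shift $3k/4K$ if $T<\hbar c_0k/2\pi$. Perturbation theory now also requires $\Gamma_k\ll k^3$, which at these temperatures follows from $k\gg k_\ast$.

\section{Prospects for observation}

For comparison with Ref.\ \onlinecite{Bee26} we use its parameters: $^7$Li atoms with $\xi=1\,\mu{\rm m}$ and $\tilde g=0.1$, in a shell of thickness $\delta R=85\,{\rm nm}$. The energy unit $mc_0^2$ corresponds to $35\,{\rm nK}$ or $720\,{\rm Hz}$. The curvature of the shell renormalizes $g$, and thereby shifts the velocity by the relative amount $\tfrac14(2\pi\delta R/L)^2$ \cite{Bee26}. That background decays more slowly with $L$ than the shift \eqref{old}, but more rapidly than the shift \eqref{main}. It can therefore be suppressed by widening the cylinder, see Table \ref{tab}.

\begin{table}[tb]
\caption{Relative velocity shifts at $T=0$ in the long-wavelength limit, for the parameters in the text. The entries for Eq.\ \eqref{old} at $L/\xi=10$ and $30$ use the asymptotic value of $G$.}
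\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$L/\xi$&$k_\ast\xi$&Eq.\ \eqref{old}&curvature&Eq.\ \eqref{main}\\
\hline
1.88&0.33&$4.6\times10^{-4}$&$2.0\times10^{-2}$&$1.8\times10^{-2}$\\
10&0.14&$7\times10^{-6}$&$7.1\times10^{-4}$&$3.4\times10^{-3}$\\
30&0.08&$2.5\times10^{-7}$&$7.9\times10^{-5}$&$1.1\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

On a narrow cylinder one can instead compare $c(k)$ with the compressibility velocity of the same sample, as in Eq.\ \eqref{narrow}. A renormalization of $g$ multiplies both velocities by the same factor, so it adds no background to their difference. For $\ell=1.88$ and $k\xi=1$ the difference corresponds to a displacement by $15\,{\rm Hz}$ of a line at $1.25\,{\rm kHz}$. The expansion parameter $(k_\ast/k)^2$ is about $0.1$ in this example. The half-width \eqref{width} reaches the displacement at $T\approx6\,{\rm nK}$, where the thermal correction \eqref{thermal} is still below $2\%$ of the signal.

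Bragg spectroscopy, which has been applied to 1D Bose gases \cite{Mei15}, is a natural probe. It should locate the peak of the line rather than its center of gravity, since the line has power-law wings \cite{Kho07}. The drive must also be weak. If a mode holds $N_k\gg1$ phonons in a gas of $N$ atoms, then the virtual process $k+k\to2k$ shifts its frequency by $-3N_k/N$, by Eqs.\ \eqref{collinear} and \eqref{M}. This is below $3k/4K$ only if there is less than one phonon per two wave lengths.

\section{Conclusion}

We have calculated the acoustic Scharnhorst effect on a cylinder from the phonon self-energy, to first order in the coupling and at arbitrary axial wave number and temperature. The compressibility shift $\propto\tilde g(\xi/L)^3$ is recovered as the nonresonant part of the result. For phonons with $k\gg k_\ast$ it is dominated by a resonant part $\propto\tilde g\,\xi/L$, which at long wave lengths makes the total shift positive for every circumference.

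For the parameters proposed in Ref.\ \onlinecite{Bee26} the effect rises from $5\times10^{-4}$ to $2\times10^{-2}$, and on wider cylinders it exceeds the curvature background. An experiment would still need a uniform cylindrical trap, temperatures of a few nK, and sensitivity to a few phonons. On the theoretical side, we have not calculated the terms of order $\tilde g^2$, nor the line shape at the decay thresholds.

\appendix

\section{Phonon self-energy}

\subsection{Matrix elements}
\label{appA1}

For $N$ atoms the quadratic part of Eq.\ \eqref{H} is diagonalized by
\begin{equation}
\begin{split}
\rho&=\sum_{\bm q\neq0}\sqrt{S_q/N}\,\bigl(b_{\bm q}+b^\dagger_{-\bm q}\bigr)e^{i\bm q\cdot\bm r},\\
\theta&=\sum_{\bm q\neq0}\frac{1}{2i\sqrt{NS_q}}\bigl(b_{\bm q}-b^\dagger_{-\bm q}\bigr)e^{i\bm q\cdot\bm r}.
\end{split}
\end{equation}
There are no tadpole diagrams, because $\bm q=0$ is excluded. The cubic and quartic terms are
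\begin{equation}
\begin{split}
H_3&=n\int d\bm r\,\rho\left[\tfrac12(\nabla\theta)^2-\tfrac18(\nabla\rho)^2\right],\\
H_4&=\tfrac18n\int d\bm r\,\rho^2(\nabla\rho)^2.
\end{split}
\end{equation}

One extra phonon $\bm k$ increases $\langle\rho^2\rangle$ by $2S_k/N$ and $\langle(\nabla\rho)^2\rangle$ by $2k^2S_k/N$. It therefore increases $\langle H_4\rangle$ by $(S_k/4N)\sum_{\bm q}(k^2+q^2)S_q\nu(\varepsilon_q)$, which is the first term of $I$.

The matrix element $M$ of $H_3$ for the splitting $\bm k\to\bm q+\bm p$ is given by
\begin{equation}
|M|^2=\frac{S_kS_qS_p}{16N}\,A^2,\label{M}
\end{equation}
with $A$ from Eq.\ \eqref{Adef} at $\sigma=\sigma'=+$. If the emission of $\bm q$ is replaced by the absorption of $-\bm q$, the relative sign of $\theta$ and $\rho$ on that leg is reversed, which amounts to $\sigma\to-\sigma$. Eq.\ \eqref{M} thus covers all processes.

Let $f_q$ be the Bose occupation number. In second-order perturbation theory the terms $|M|^2/(\varepsilon_k-E-E'+i0)$ have weight $\tfrac12\sigma(1+f_q+f_p)$ for $\sigma=\sigma'$, and weight $\tfrac12\sigma(f_p-f_q)$ for $\sigma=-\sigma'$. The factor $\tfrac12$ corrects for double counting. Both weights equal $\tfrac14\sigma\sigma'[\nu(E)+\nu(E')]$, which gives the second term of $I$.

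\subsection{Closed form of the scattering amplitude}
\label{appA2}

The terms with $\nu(E)$ and $\nu(E')$ in Eq.\ \eqref{Sigma} contribute equally, by the symmetry $\bm q\leftrightarrow\bm p$. Since $s\nu(E)=S_q\nu(\varepsilon_q)$, the real part of the self-energy takes the form
\begin{equation}
\begin{split}
&\operatorname{Re}\Sigma_k=\frac{S_k}{2n}\int_{\bm q}\nu(\varepsilon_q)S_qW,\\
&W=\tfrac12\Lambda+\tfrac1{16}\bigl[J_+(\bm q)+J_-(-\bm q)\bigr],\\
&J_\sigma=\sum_{\sigma'}\frac{s'A^2}{\varepsilon_k-E-E'}.
\end{split}\label{WJ}
\end{equation}

For $\sigma=+$ we define $P=kq$, $\Omega=\varepsilon_k-\varepsilon_q$, and $B=kr_q-qr_k$. Then $p^2=\Lambda-2Pu$ and $A=a+b/s'$, with
\begin{equation}
a=(R+P)u-\Lambda,\;\;b=2\Omega+Bu.
\end{equation}
The sum over $\sigma'$ gives
\begin{equation}
J_+=\frac{a^2p^2+4ab\Omega+b^2(4+p^2)}{\Omega^2-\varepsilon_p^2}.\label{Jplus}
\end{equation}
We eliminate $\Omega$ and $B$ by means of
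\begin{equation}
\begin{split}
4\Omega^2&=\Lambda^2+4\Lambda-2P(P+R),\\
2\Omega B&=\Lambda R-P(\Lambda+8),\\
B^2&=4\Lambda+2P(P-R),\\
R^2&=P^2+4\Lambda+16.
\end{split}\label{ids}
\end{equation}
The denominator of Eq.\ \eqref{Jplus} becomes $\tfrac12P(X-PY)$ and the numerator becomes $N_0+PN_1$, where
\begin{equation}
\begin{split}
X={}&2(\Lambda+2)u-R,\;\;Y=1+2u^2,\\
N_0={}&16\Lambda+2P^2(\Lambda-4)+4uR(4\Lambda-P^2)\\
&+u^2[16\Lambda(\Lambda+4)+12P^2(\Lambda+2)],\\
N_1={}&2R(\Lambda-4)-4u(\Lambda^2+6\Lambda+32+P^2)\\
&-24Ru^2-8u^3(2\Lambda+4+P^2).
\end{split}
\end{equation}

In $J_-(-\bm q)$ the signs of $\bm q$, $s$, and $E$ are reversed. This is equivalent to $P\to-P$ at fixed $u,\Lambda,R$. Adding the two terms we find
\begin{equation}
W=\frac\Lambda2+\frac{N_0Y+N_1X}{4(X^2-P^2Y^2)}.
\end{equation}
Eq.\ \eqref{W} now follows from the polynomial identity
\begin{align}
&N_0Y+N_1X+2(\Lambda+2)(X^2-P^2Y^2)\nonumber\\
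&\quad=64(1-u^2)(\Lambda+3+2u^2+Ru),
\end{align}
which is verified by comparing powers of $u$ and using the last line of Eq.\ \eqref{ids}.

\section{Sum over transverse channels}

\subsection{Bound on the compressibility shift}
\label{appB1}

Define $\phi(q)=S_q^2/\varepsilon_q=2q(4+q^2)^{-3/2}$ and $h(q_y)=\int dq_x\,\phi(q)$. Eq.\ \eqref{comp} reads
\begin{equation}
\delta c_{\rm comp}=-\frac{1}{8K}\biggl(\sum_j-\int dj\biggr)h(2\pi j/L).
\end{equation}
By Euler's summation formula, the difference of sum and integral is the integral of $dh$ against a sawtooth function of amplitude $\tfrac12$. Because $h$ is even, its magnitude is at most the total variation of $h$ on $q_y>0$.

The function $\phi$ has a single maximum, at $q=\sqrt2$. We write $\phi=\phi_1-\phi_2$ with $\phi_1(q)=\phi(\max\{q,\sqrt2\})$. Both $\phi_1$ and $\phi_2$ are non-negative and non-increasing, and so are the corresponding integrals $h_1$ and $h_2$ on $q_y>0$. The total variation of $h$ is therefore at most $h_1(0)+h_2(0)$. Elementary integration gives $h(0)=2$ and $h_1(0)=16/(3\sqrt6)$, hence
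\begin{equation}
|\delta c_{\rm comp}|\leq\frac{1}{8K}\left(\frac{32}{3\sqrt6}-2\right)<\frac{0.3}{K}.
\end{equation}

\subsection{Narrow cylinder}
\label{appB2}

At $T=0$ each channel adds $(8K)^{-1}\int dq_x\,S_qW$ to $c(k)$. For large $|q_y|$ the only singularities of the integrand in the strip $|\operatorname{Im}q_x|\leq\tfrac12|q_y|$ are two real poles, near $q_x=\tfrac12(r_k\pm k)$. The principal value is the average of the integrals along the two edges of this strip. There $u$ is bounded away from zero and we may expand
\begin{align}
W={}&-1+\frac{4(1-u^2)}{u^2q^2}\biggl[1+\frac{r_k(u+u^{-1})}{q}\nonumber\\
&+\frac{k^2(1+u^2+u^{-2})+3+2u^2+3u^{-2}}{q^2}+\cdots\biggr].
\end{align}
The terms of odd order in $1/q$ are odd in $q_x$ and integrate to zero. The leading $k$-dependent term that remains in $S_qW$ is $4k^2(q_x^{-4}-q_x^2/q^6)$. Its integral is $-\tfrac12\pi k^2|q_y|^{-3}$, and the next term is of order $|q_y|^{-5}$. Summation over $j\neq0$ gives
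\begin{equation}
c(k)-c(0^+)=-\frac1K\left[\frac{\zeta(3)k^2L^3}{64\pi^2}+{\cal O}(L^5)\right].
\end{equation}
Together with $c(0^+)=c_{\rm comp}+3/4K$ from Sec.\ \ref{secIV}, this is Eq.\ \eqref{narrow}.

\subsection{Wide cylinder}
\label{appB3}

We let $L\to\infty$ with $k$ of order $L^{-1/2}$ and $T\lesssim k$. By Poisson summation, ${\cal D}[I]$ is the sum of the Fourier transforms of $I$ at the nonzero multiples of $(0,L)$. It is therefore governed by the singularities of $I$. These are the points $\bm q=0$ and $\bm p=0$, and the resonance curve on which the energy denominator vanishes.

Within a distance $1/L$ of the two points, in directions away from the resonance, $I$ is at most of order $k^2(1+TL)$. The contribution to ${\cal D}[I]$ is of order $k^2(1+TL)/L^2$, which is negligible compared to $k/L$.

Near the resonance curve $q_x\sim k$ and $q_y\sim k^2$. Larger $|q_x|$ are cut off exponentially by the thermal factor. In this subsection $q$ and $p=k-q$ denote the signed axial momenta. The resonant term has $\sigma=\operatorname{sgn}q$ and $\sigma'=\operatorname{sgn}p$. To leading order $s=q/2$, $s'=p/2$, $A=12$, and
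\begin{equation}
\varepsilon_k-E-E'=\tfrac38kqp-\frac{kq_y^2}{2qp}.
\end{equation}
With $Q=\tfrac12\sqrt3\,qp$ this gives
\begin{equation}
I=\frac34\,[\nu(q)+\nu(p)]\,\frac{Q^2}{(Q+i0)^2-q_y^2}.\label{paraxial}
\end{equation}
The sum over $j$ of the last factor is $z\cot(z+i0)$, with $z=QL/2$. Its integral over $j$ is $-iz$, so the plane has no real part at this order. Integration with the measure $dq/2K$ and division by $k$ yields Eq.\ \eqref{wide}.

\section{Thermal effects}

\subsection{Velocity shift on the plane}
\label{appC1}

For $k,q\ll1$ the function $W(u)$ has two poles at $u\approx1-\tfrac38(k\pm q)^2$, while its other two poles move off to infinity. The two nearby poles do not contribute to the angular average, because the principal value of $\int_0^{2\pi}d\varphi\,(u_0-\cos\varphi)^{-1}$ vanishes for $|u_0|<1$. The rest of $W$ tends to the polynomial part of
\begin{equation}
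\lim_{k,q\to0}W=\frac{18}{1-u}-16-8u-2u^2,
\end{equation}
whose angular average is $-17$. The thermal shift of $c(k)$ on the plane is thus
\begin{equation}
-\frac{17}{2n}\int_0^\infty\frac{q\,dq}{2\pi}\,\frac{q/2}{e^{q/T}-1}=-\frac{17\zeta(3)}{4\pi}\,\tilde g\,T^3.
\end{equation}
Subtraction from Eq.\ \eqref{thermal} gives Eq.\ \eqref{collisionless}.

\subsection{Line width}
\label{appC2}

In the gapless channel the energy denominator in Eq.\ \eqref{Sigma} vanishes only at $q_x=0$ and at $q_x=k$. The two points contribute equally. Near $q_x=0$ we label the two branches by $E=\pm q_x$. Then $s\nu(E)\to T$ and $A\to4(1\pm r_k)$. The denominator is $(v_k\mp1)q_x+i0$, with group velocity $v_k=(r_k^2-2)/r_k$. The imaginary part of the self-energy is $-\Gamma_k$, with
\begin{equation}
\Gamma_k=\frac{\pi TS_k^2}{4K}\sum_\pm\frac{(r_k\pm1)^2}{v_k\mp1}=\frac{\pi T}{2K}\,\frac{r_k^2+2}{r_k},
\end{equation}
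which is Eq.\ \eqref{width}.

\end{document}
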